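\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,lmodern,babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ch}{Ch_{\mathbb{K}}}
\newcommand{\Chp}{Ch_{\geq 0}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of homotopy invariance for algebras over a prop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yalin's theorem that restriction along a weak equivalence of cofibrant
(colored) dg props is a Dwyer-Kan equivalence on simplicial localizations. A homotopy inverse is
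obtained by splitting one surjective quasi-isomorphism. The proof works over any field, in any
symmetric monoidal model category over chain complexes, for props with non-empty inputs or with
non-empty outputs. The original statement omits this hypothesis in characteristic zero. We show
that it is then false for unbounded complexes, and we prove it for non-negatively graded complexes.

\textit{AMS} : 18M85 ; 18N40 ; 18N55.
\end{abstract}
\maketitle

\tableofcontents{}

\section{Introduction}

A prop records a type of algebraic structure whose operations may have several outputs as well as
several inputs. Associative, Lie and Frobenius bialgebras are the standard examples. To obtain a
version of such a structure in which the relations hold only up to coherent homotopy, one replaces
the prop by a cofibrant resolution. It then has to be shown that all resolutions lead to the same
homotopy theory. For operads this follows from a Quillen equivalence between categories of algebras.
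Over a prop there are in general no free algebras, so that method is unavailable.

\medskip
\noindent
\textit{The main results.}
Let $\Ch$ be the category of $\mathbb{Z}$-graded chain complexes over a field $\K$, and let $\E$ be a
symmetric monoidal model category over $\Ch$, for instance $\Ch$ itself. For a dg prop $P$, we write
$(\E^c)^P$ for the category of $P$-algebras whose underlying objects are cofibrant, and $L(\E^c)^P$
for its simplicial localization at the underlying weak equivalences.

\begin{thm}\label{main}
Let $\varphi:P\to Q$ be a weak equivalence of cofibrant (colored) dg props which both have non-empty
inputs, or both have non-empty outputs. Then restriction along $\varphi$ is a Dwyer-Kan equivalence
\[
L(\varphi^*):L(\E^c)^Q\longrightarrow L(\E^c)^P.
\]
\end{thm}

The statement is due to Yalin \cite[Theorems 1.1 and 3.2]{Yal2}, who takes $\E$ to be combinatorial.
Theorem \ref{main} contains everything that he asserts in positive characteristic. It also covers all
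colored props in the sense of Johnson and Yau \cite{JY}, his reference for the colored case. In
characteristic zero, however, he allows arbitrary cofibrant props. \emph{We do not prove the statement
in that generality, because it is false.} The remaining case depends on the grading.

\begin{thm}\label{second}
Let $\K$ have characteristic zero.

(1) There is a weak equivalence of cofibrant dg props $P\to Q$ such that the homotopy categories of
$\Ch^P$ and $\Ch^Q$ are not equivalent. No weaker condition on the biarities of the generators can
replace the hypothesis of Theorem \ref{main}.

(2) For non-negatively graded props and their algebras in non-negatively graded complexes, the
conclusion of Theorem \ref{main} holds for every weak equivalence of cofibrant (colored) props.
\end{thm}

Here is the proof of Theorem \ref{main} in outline. Let $I$ be the chain complex of the interval, and let
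$T$ be the prop of operations on $I$ which respect both endpoints. For each $Q$-algebra $X$, the cylinder
$I\otimes X$ is a $T\otimes Q$-algebra. The projection $P\times_Q(T\otimes Q)\to Q$ is a surjective
quasi-isomorphism, so it has a section. The first component of this section is a morphism $\psi:Q\to P$.
The second turns the cylinder into a natural zigzag $\psi^*\varphi^*X\to I\otimes X\leftarrow X$.

\medskip
\noindent
\textit{Relation with earlier work.}
The proof in \cite{Yal2} has two layers. The first is the invariance of classifying spaces, which is the
main theorem of \cite{Yal1}. It is obtained by putting natural algebra structures on the whole path
object diagram $X\to Z(X)\rightrightarrows X$, and then using the homotopy relation in the model
category of props. The second layer applies that theorem to injective model structures on diagram
categories, and passes through complete Segal spaces and the comparison theorems of Barwick and Kan.
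Later papers quote the result (see \cite[Theorem 1.17]{GY}), and we know of no other proof in this generality.

Our ingredients have clear precedents. Berger and Fresse \cite[Section 3.1]{BF} obtain natural path objects
for algebras over an operad by splitting the projection from an aritywise tensor product. Le Grignou
and Lejay \cite[Section 9.2]{LL} treat cylinders of coalgebras similarly. Fresse \cite[Section 8]{Fre}
uses the endomorphism prop of a path object diagram as a substitute for a path object of props.
The closest work is \cite{Yal1}, which makes Fresse's construction natural in the algebra. Our
$T\otimes Q$ is the cylinder form of the prop $End_{\mathcal{Z}(Q)}$ introduced there. The restriction
to non-empty inputs or outputs comes from \cite{Fre}, and also appears in the work of Hoffbeck, Leray
and Vallette on properads \cite{HLV}.

The simplification is to produce $\psi$ and the zigzag together, by a single lifting. This removes the
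need for an algebra structure compatible with the diagonal $X\to Z(X)$, and for the homotopy relation
between morphisms of props. The zigzag is natural for all morphisms of algebras, so the second layer
disappears as well. We use no result of \cite{Yal1} or \cite{Yal2}.

\medskip
\noindent
\textit{Organization of the paper.}
Section 2 fixes the conventions. Section 3 proves Theorem \ref{main} in three steps. Section 4, on which
that proof does not depend, proves Theorem \ref{second}.

\section{Recollections on props and their algebras}

The category $\E$ is a symmetric monoidal model category with a symmetric monoidal functor $\Ch\to\E$.
The resulting external tensor product $V\otimes X$ is assumed to satisfy the pushout-product axiom, and
$-\otimes X$ to have a right adjoint $Hom_{\E}(X,-)$. If $X$ belongs to the full subcategory $\E^c$ of
cofibrant objects, then $-\otimes X$ is a left Quillen functor. All complexes are cofibrant, so Brown's
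lemma \cite[Lemma 1.1.12]{Hov} gives the following property.

\medskip
\noindent
\textbf{(E)} \textit{For $X\in\E^c$, the functor $-\otimes X$ takes values in $\E^c$ and sends
quasi-isomorphisms to weak equivalences.}

\begin{defn}
Fix a set $C$ of colors. A \emph{dg prop} is a strict symmetric monoidal dg category $P$ whose monoid of
objects is the monoid of words in $C$. The elements of $P(a,b)$ are the operations with inputs $a$ and
outputs $b$. Their \emph{biarity} is the pair of lengths $(|a|,|b|)$. Morphisms of props are the identity
on objects, and a \emph{weak equivalence} is a morphism which is a quasi-isomorphism on each $P(a,b)$.

We say that $P$ has \emph{non-empty inputs} if $P(\emptyset,\emptyset)=\K$ and $P(\emptyset,b)=0$ for
$b\neq\emptyset$. Having \emph{non-empty outputs} is the symmetric condition.
\end{defn}

Products and pullbacks of props are formed componentwise. If $T$ is a prop with one color, we define a
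prop $T\otimes Q$ by
\[
(T\otimes Q)(a,b)=T(|a|,|b|)\otimes Q(a,b),
\]
with all structure maps acting factorwise, according to the Koszul sign rule.

\begin{defn}
For a family $X=(X_c)_{c\in C}$ of objects of $\E$ and a word $a=c_1\cdots c_m$, put
$X^a=X_{c_1}\otimes\cdots\otimes X_{c_m}$. A \emph{$P$-algebra} structure on $X$ is a morphism
$p\mapsto p_X$ from $P$ to the prop $End_X(a,b)=Hom_{\E}(X^a,X^b)$. A \emph{morphism} of $P$-algebras is
a family of maps $u:X\to Y$ with $u^b\,p_X=p_Y\,u^a$ for all $p\in P(a,b)$. It is a \emph{weak equivalence}
if each $u_c$ is one.
\end{defn}

Restriction $\varphi^*$ along a morphism of props leaves the underlying objects and maps unchanged.

Cofibrancy refers to the model category of all props in characteristic zero, or to the semi-model
category of props with non-empty inputs (or outputs) in any characteristic; see
\cite[Theorems 4.9 and 5.5]{Fre} and \cite[Theorem 1.1]{JY}. In each case the acyclic fibrations are the
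componentwise surjective weak equivalences. We need only the following instance of the lifting axiom,
which may serve as the definition of cofibrancy in Section 3.

\medskip
\noindent
\textbf{(L)} \textit{If $Q$ is cofibrant, every surjective weak equivalence $M\to Q$ in the category of
props under consideration has a section.}

\begin{rem}
Johnson and Yau allow only non-empty words, and do not require identities. With their convention
Theorem \ref{main} needs no hypothesis on inputs or outputs. Indeed, the proof below never uses identities,
and the cases involving an empty word are then absent.
\end{rem}

We work in a universe in which the categories of algebras are small. Enlarging the universe does not
affect cofibrancy, since cofibrant props are retracts of cell props.

\section{Homotopy invariance of the simplicial localization}

A functor between categories with weak equivalences is \emph{relative} if it preserves them. We write
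$F\simeq G$ when $F$ and $G$ are joined by a finite zigzag of natural weak equivalences between relative
functors. This relation is stable under composition on both sides. A relative functor $F$ is a
\emph{homotopy equivalence} if $GF\simeq\id$ and $FG\simeq\id$ for some relative functor $G$.
We prove the following stronger form of Theorem \ref{main}.

\begin{thm}\label{strong}
Under the hypotheses of Theorem \ref{main}, the functor $\varphi^*:(\E^c)^Q\to(\E^c)^P$ is a homotopy
equivalence, with homotopy inverse $\psi^*$ for some weak equivalence $\psi:Q\to P$.
\end{thm}

\subsection{Step 1. From simplicial localizations to natural zigzags}

Theorem \ref{strong} implies Theorem \ref{main} by a standard fact.

\begin{lem}[Dwyer-Kan]\label{DK}
A homotopy equivalence induces a Dwyer-Kan equivalence of simplicial localizations, that is, weak
equivalences of mapping spaces and an equivalence of homotopy categories.
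\end{lem}

\begin{proof}
Let $G$ be a homotopy inverse of $F$. The two functors induce inverse equivalences of homotopy categories.
For mapping spaces we may use the hammock localization $L^H$, which is naturally weakly equivalent to $L$
\cite[Proposition 2.2]{DK}. There, composition with a weak equivalence is a weak equivalence of mapping
spaces \cite[Proposition 3.3]{DK}. Moreover, for a natural weak equivalence $F_0\to F_1$, the two induced
maps $L^H(X,Y)\to L^H(F_0X,F_1Y)$ are homotopic \cite[Proposition 3.5]{DK}. Hence $GF$ and $FG$ induce weak
equivalences on all mapping spaces. So does $F$, by the two-out-of-six property applied to
\[
L^H(X,Y)\to L^H(FX,FY)\to L^H(GFX,GFY)\to L^H(FGFX,FGFY).\qedhere
\]
\end{proof}

It is enough to construct an inverse on one side.

\begin{prop}\label{oneside}
Under the hypotheses of Theorem \ref{main}, there is a weak equivalence $\psi:Q\to P$ such that
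$\psi^*\varphi^*\simeq\id$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{strong} from Proposition \ref{oneside}]
Apply the proposition to $\varphi$, and then to $\psi$. The second application gives $\chi:P\to Q$ with
$\chi^*\psi^*\simeq\id$. Thus $\varphi^*\simeq\chi^*\psi^*\varphi^*\simeq\chi^*$, and so
$\varphi^*\psi^*\simeq\chi^*\psi^*\simeq\id$.
\end{proof}

\subsection{Step 2. A prop acting on the interval}

Let $I$ be the complex with basis $e_0,e_1$ in degree $0$ and $e$ in degree $1$, where $de=e_1-e_0$.
Let $T(m,n)\subset Hom(I^{\otimes m},I^{\otimes n})$ consist of the maps $f$ for which there are scalars
$\lambda_0(f),\lambda_1(f)$ with
\begin{equation}\label{ends}
f(e_i^{\otimes m})=\lambda_i(f)\,e_i^{\otimes n}\qquad(i=0,1).
\end{equation}
The tensors $e_i^{\otimes m}$ are cycles of degree zero and are fixed by permutations. So $T$ is stable under
the differential, composition and tensor product, and contains the permutations. In other words, $T$ is a
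subprop of $End_I$, and $\lambda_0,\lambda_1:T\to End_{\K}$ are morphisms of props. Note that $T(0,0)=\K$.

\begin{lem}\label{interval}
For $m\geq1$ and $n\geq0$, the map $(\lambda_0,\lambda_1):T(m,n)\to\K\oplus\K$ is surjective, and each
$\lambda_i:T(m,n)\to\K$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Since $m\geq1$, the tensors $e_0^{\otimes m}$ and $e_1^{\otimes m}$ are distinct basis vectors, so their images
can be prescribed independently. This gives the surjectivity, and also the exact sequence
\[
0\to T(m,n)\to Hom(I^{\otimes m},I^{\otimes n})\to
(I^{\otimes n}/\K e_0^{\otimes n})\oplus(I^{\otimes n}/\K e_1^{\otimes n})\to0.
\]
Each inclusion $\K e_i^{\otimes k}\subset I^{\otimes k}$ is a chain homotopy equivalence. Therefore the
right-hand term is acyclic, and evaluation at $e_i^{\otimes m}$ is a quasi-isomorphism
$Hom(I^{\otimes m},I^{\otimes n})\to I^{\otimes n}$. Its restriction to $T(m,n)$ is then a quasi-isomorphism.
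By \eqref{ends}, this restriction is $\lambda_i$ followed by the quasi-isomorphism
$\K\cong\K e_i^{\otimes n}\subset I^{\otimes n}$.
\end{proof}

We also write $\lambda_i$ for the induced morphism $T\otimes Q\to End_{\K}\otimes Q=Q$.

\begin{lem}\label{action}
For $X\in(\E^c)^Q$, the family $I\otimes X=(I\otimes X_c)_c$ is naturally an object of $(\E^c)^{T\otimes Q}$,
and the endpoints $e_0,e_1$ define natural weak equivalences of $T\otimes Q$-algebras
\[
\lambda_0^*X\longrightarrow I\otimes X\longleftarrow\lambda_1^*X.
\]
\end{lem}

\begin{proof}
Let $f\otimes q\in T(m,n)\otimes Q(a,b)$ act by
\[
(I\otimes X)^a\cong I^{\otimes m}\otimes X^a\xrightarrow{\ f\otimes q_X\ }I^{\otimes n}\otimes X^b\cong(I\otimes X)^b.
\]
The outer isomorphisms are compatible with permutations and with concatenation of words. So this is an
algebra structure, and it is natural for morphisms of $Q$-algebras. By \eqref{ends},
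\[
(f\otimes q_X)\circ(e_i^{\otimes m}\otimes\id)=(e_i^{\otimes n}\otimes\id)\circ\lambda_i(f)\,q_X,
\]
which says that $e_i\otimes\id:\lambda_i^*X\to I\otimes X$ is a morphism of algebras. By (E), it is a weak
equivalence between cofibrant objects. The two-out-of-three property shows that $I\otimes-$ is a
relative functor.
\end{proof}

\subsection{Step 3. Construction of the inverse}

\begin{lem}\label{lift}
Let $\varphi:P\to Q$ be a weak equivalence of props with non-empty inputs, with $Q$ cofibrant. There are a
weak equivalence $\psi:Q\to P$ and a morphism $h:Q\to T\otimes Q$ such that $\lambda_0h=\varphi\psi$ and
$\lambda_1h=\id$.
\end{lem}

\begin{proof}
Both maps $\lambda_i:T\otimes Q\to Q$ are surjective weak equivalences. On the components with
$a\neq\emptyset$ this follows from Lemma \ref{interval}, as we work over a field. On those with
$a=\emptyset$ they are isomorphisms, because $Q$ has non-empty inputs and $T(0,0)=\K$.
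Form the pullback
\[
M=\{(p,t)\in P\times(T\otimes Q)\ :\ \varphi(p)=\lambda_0(t)\},
\]
which again has non-empty inputs. Call its projections $\alpha:M\to P$ and $\gamma:M\to T\otimes Q$.

The map $\alpha$ is surjective with acyclic kernel $\ker\lambda_0$, so it is a weak equivalence.
Since $\lambda_0\gamma=\varphi\alpha$, so is $\gamma$, and hence so is $\beta=\lambda_1\gamma:M\to Q$.
The map $\beta$ is also surjective. For $a=\emptyset$ this is clear. For $a\neq\emptyset$ and $q\in Q(a,b)$,
Lemma \ref{interval} provides $f$ with $\lambda_0(f)=0$ and $\lambda_1(f)=1$, and then
$q=\beta(0,f\otimes q)$.

By (L), $\beta$ has a section $\sigma$, which is necessarily a weak equivalence. Take $\psi=\alpha\sigma$ and
$h=\gamma\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneside}]
Suppose first that the props have non-empty inputs, and take $\psi$ and $h$ from Lemma \ref{lift}.
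Restricting the zigzag of Lemma \ref{action} along $h$, we get natural weak equivalences of $Q$-algebras
\[
\psi^*\varphi^*X\longrightarrow h^*(I\otimes X)\longleftarrow X.
\]

For non-empty outputs, use the dual complex $I^\vee$ and the evaluations $\rho_i:I^\vee\to\K$ at $e_i$.
Let $T'\subset End_{I^\vee}$ be defined by the equations
$\rho_i^{\otimes n}f=\lambda_i(f)\,\rho_i^{\otimes m}$. Transposition is an isomorphism of complexes
$T'(m,n)\cong T(n,m)$ which commutes with the $\lambda_i$. So Lemma \ref{interval} holds for $T'$ when
$n\geq1$, and Lemma \ref{lift} holds for $T'$ with outputs in place of inputs. The action defined in
Lemma \ref{action} makes each $\rho_i\otimes\id:I^\vee\otimes X\to\lambda_i^*X$ a natural weak equivalence
of algebras, and we obtain
\[
\psi^*\varphi^*X\longleftarrow h^*(I^\vee\otimes X)\longrightarrow X.\qedhere
\]
\end{proof}

This completes the proof of Theorems \ref{strong} and \ref{main}.

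\begin{cor}
Let $P$ be a (colored) dg prop with non-empty inputs. For any two cofibrant resolutions
$Q_1\twoheadrightarrow P$ and $Q_2\twoheadrightarrow P$ with non-empty inputs, the simplicial categories
$L(\E^c)^{Q_1}$ and $L(\E^c)^{Q_2}$ are Dwyer-Kan equivalent. The same holds for outputs.
\end{cor}

\begin{proof}
Both projections of $Q_1\times_PQ_2$ are surjective weak equivalences. A section of the first, followed by
the second, is a weak equivalence $Q_1\to Q_2$.
\end{proof}

This applies to Lie bialgebras, to associative and Frobenius bialgebras which lack a unit or lack a counit,
to algebras and coalgebras over any operad, and to diagrams of any one of these structures.

\section{Props with both units and counits}

In this section $\K$ has characteristic zero.

\subsection{Counterexamples in unbounded complexes}

An operation of biarity $(0,0)$ acts on an algebra as a scalar. A homotopy of algebra structures can
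change this scalar, but a morphism of algebras cannot.

\begin{prop}\label{counter}
Let $Q$ be a cofibrant dg prop with one color, having an algebra $X$ in $\Ch$ with $X_0\neq0$. Let $P$ be
obtained from $Q$ by freely adjoining either

(a) an operation $x$ of degree $0$ and biarity $(0,0)$, together with $dx$, or

(b) operations $u,v$ of degree $0$ and biarities $(0,n)$ and $(m,0)$, where $m,n\geq1$, together with
$du$ and $dv$.

\noindent
The retraction $\varphi:P\to Q$ which kills the new generators is a weak equivalence of cofibrant props,
but $\varphi^*$ is not essentially surjective on homotopy categories.
\end{prop}

\begin{proof}
The inclusion $Q\to P$ is a composite of pushouts of generating acyclic cofibrations of the model structure
of \cite[Theorem 5.5]{Fre}. So $P$ is cofibrant and $\varphi$ is a weak equivalence. (In case (a) one has
simply $P(k,l)=\K[x,dx]\otimes Q(k,l)$, and the Poincar\'e lemma applies.)

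In case (b), put $x=v^{\otimes n}\circ u^{\otimes m}\in P(0,0)$. In both cases $x$ acts on a $P$-algebra $Y$
by a scalar $x_Y\in\K$. The existence of a morphism $Y\to Y'$ forces $x_Y=x_{Y'}$. Thus $Y\mapsto x_Y$ is a
functor to the discrete category $\K$, and it factors through the homotopy category. It vanishes on the
image of $\varphi^*$.

On the other hand, the $Q$-algebra $X$ extends to a $P$-algebra with $x_X=1$, because the actions of the new
generators of degree $0$ can be chosen freely. In case (a), let $x$ act by $1$. In case (b), choose
$\xi\in X_0$ and a linear form $\omega$ of degree $0$ with $\omega(\xi)=1$, and put $u_X=\xi^{\otimes n}$ and
$v_X=\omega^{\otimes m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(1)]
Let $Q$ be the initial prop, so that $\Ch^Q=\Ch$. Its homotopy category has a zero object and is therefore
connected. The homotopy category of $\Ch^P$ is disconnected, since $x$ takes both values $0$ and $1$.

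Now consider a set of biarities which is contained neither in $\{m\geq1\}$ nor in $\{n\geq1\}$. Either it
contains $(0,0)$, or it contains some $(0,n)$ and some $(m,0)$ with $m,n\geq1$. So one of these counterexamples
has all its generators in the given set.
\end{proof}

\begin{rem}
Proposition \ref{counter} contradicts \cite[Theorems 1.1 and 3.2, Corollary 3.16]{Yal2} and
\cite[Theorem 0.1]{Yal1}, as they are stated in characteristic zero. The path object method involves a
pullback along the map induced by $(\rho_0^{\otimes n},\rho_1^{\otimes n}):(I^\vee)^{\otimes n}\to\K\oplus\K$.
For $n=0$ this is the diagonal of $\K$, which is not surjective.
\end{rem}

\subsection{Non-negatively graded complexes}

We now work in the category $\Chp$ of non-negatively graded complexes, for props as well as for algebras.
A fibration is a map which is surjective in positive degrees. A fibration which is a quasi-isomorphism is
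surjective in all degrees, so (L) keeps the same form. The diagonal of $\K$ is now a fibration, and this
allows us to run Fresse's path object argument \cite[Section 8]{Fre} on natural operations. We write
$\tau$ for the truncation which keeps the positive degrees and the cycles of degree zero.

\begin{proof}[Proof of Theorem \ref{second}(2)]
By Step 1, it suffices to prove Proposition \ref{oneside} in this setting.

\smallskip
\textit{The path object.} Put $Z(X)=\tau(I^\vee\otimes X)$. The maps $\rho_0,\rho_1:Z(X)\to X$ are natural
chain homotopy equivalences, with inverse $s(x)=(e_0^\vee+e_1^\vee)\otimes x$. Indeed, this holds before
truncation, and the homotopies preserve $Z(X)$ because they raise degrees.

Regard the words $X^a$ and $Z(X)^a$ as functors $U^a,Z^a:\Chp^Q\to\Chp$. For two such functors, let $[F,G]$
be the truncation of the complex of natural graded maps $F\to G$. Define props $R$ and $S$ by
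$R(a,b)=[U^a,U^b]$ and
\[
S(a,b)=\{(r_0,g,r_1)\in R(a,b)\times[Z^a,Z^b]\times R(a,b)\ :\ \rho_i^b\,g=r_i\,\rho_i^a\ \ (i=0,1)\}.
\]
We claim that the projection $(\pi_0,\pi_1):S\to R\times R$ is a fibration and that $\pi_0$ is a weak equivalence.

In positive degrees, $(\rho_0^b,\rho_1^b):Z^b\to U^b\oplus U^b$ has a natural linear section. This is vacuous
for $b=\emptyset$. Otherwise, consider a tensor $x_1\otimes\cdots\otimes x_n$ of homogeneous elements, in
which $x_j$ is the first factor of positive degree. Replace $x_j$ by $e_i^\vee\otimes x_j$ and every other
$x_k$ by $s(x_k)$. The result is sent to the original tensor by $\rho_i^b$, and to zero by $\rho_{1-i}^b$.

A natural map of positive degree takes its values in positive degrees. Hence the first arrow in
\[
[Z^a,Z^b]\longrightarrow[Z^a,U^b]^{\oplus2}\longleftarrow R(a,b)^{\oplus2}
\]
is a fibration. The second arrow is a quasi-isomorphism, and the pullback is $S(a,b)$. So $(\pi_0,\pi_1)$ is a
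fibration. Since $\Chp$ is right proper, $S(a,b)\to[Z^a,Z^b]$ is a quasi-isomorphism. Composition with
$\rho_0^a$ or with $\rho_0^b$ is a quasi-isomorphism, so the relation $\rho_0^b\,g=r_0\,\rho_0^a$ shows that
$\pi_0$ is one too. This proves the claim.

\smallskip
\textit{A substitute for $T\otimes Q$.} Let $\theta:Q\to R$ be the tautological action. Since $\pi_0$ is an
acyclic fibration, there is a morphism $\ell:Q\to S$ with $\pi_0\ell=\theta$. Put $\theta'=\pi_1\ell$.
Let $B\to Q\times Q$ be the fibration obtained by pulling back $S\to R\times R$ along $\theta\times\theta'$.
The morphism $\ell$ defines a lift $j:Q\to B$ of the diagonal. We factor $j$ through the prop
\[
N=\{(q,\omega)\in Q\times\tau(\K[t,dt]\otimes B)\ :\ \omega(0)=j(q)\}.
\]
The map $Q\to N$ given by constant paths is a weak equivalence, by the Poincar\'e lemma. Evaluation at $t=1$ is
a fibration $N\to B$, because it sends $(0,t\otimes y)$ to $y$ for every $y$ of positive degree.
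So the composite $(\lambda_0,\lambda_1):N\to B\to Q\times Q$ is a fibration. Each $\lambda_i$ is a retraction
of $Q\to N$, hence a surjective weak equivalence.

\smallskip
\textit{The zigzag.} Repeat the proof of Lemma \ref{lift} with $N$ in place of $T\otimes Q$. The map $\beta$ is
a weak equivalence as before. It is surjective in positive degrees because $(\lambda_0,\lambda_1)$ is, and
hence it is surjective. We obtain a weak equivalence $\psi:Q\to P$ and a morphism $h:Q\to N$ with
$\lambda_0h=\varphi\psi$ and $\lambda_1h=\id$. The composite $\ell':Q\to N\to B\to S$ then satisfies
$\pi_0\ell'=\theta\varphi\psi$ and $\pi_1\ell'=\theta'$. By the definition of $S$, the maps $\rho_0$ and
$\rho_1$ give natural weak equivalences of $Q$-algebras
\[
\psi^*\varphi^*X\longleftarrow(Z(X),\ell')\longrightarrow(X,\theta')\longleftarrow(Z(X),\ell)\longrightarrow X.\qedhere
\]
\end{proof}

\begin{rem}
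For non-negatively graded props with non-empty inputs, over a field of any characteristic, Section 3 applies
directly to algebras in $\Chp$: the cylinder $I\otimes X$ stays in $\Chp$, and one splits $\tau M\to Q$.
Thus \cite[Theorem 1.1]{Yal2} is true exactly as stated if all its complexes are taken to be non-negatively
graded. In characteristic zero this includes bialgebras with both a unit and a counit.

Theorem \ref{second}(2) does not extend to every monoidal model category over $\Chp$. For dg modules over the
exterior algebra on a generator $\epsilon$ of degree $1$, the counterexample (a) reappears if $x$ is given
degree $1$ and acts by $0$ or by $\epsilon$.
\end{rem}

\end{document}
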